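\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\di}{\mathrm{d}}
\newcommand{\prb}{\partial_\rho}
\newcommand{\Vh}{\hat V}
\newcommand{\cV}{\mathcal V}
\newcommand{\OS}{O_S}
\newcommand{\Sz}{\Sigma_{\tau_0}}
\newcommand{\En}{\mathbf E}
\newcommand{\In}{\mathbf I}
\newcommand{\NP}{\mathbb Q}
\newcommand{\Yh}{\mathsf Y}
\newcommand{\Ph}[1]{\Phi^{(#1)}}
\newcommand{\Ga}[1]{\Gamma^{(#1)}}
\newcommand{\LE}[1]{\lVert #1\rVert_{LE(R)}}

\title[A short proof of Price's law for Dirac fields]{A short proof of Price's law for massless Dirac fields on a Schwarzschild background}
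\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma and Zhang found the leading late-time term of a massless Dirac field in the whole Schwarzschild exterior, both when the first Newman--Penrose constant vanishes and when it does not. We give a short, self-contained proof of their two theorems. It rests on one spacetime estimate for the first order system, which comes from an elementary ODE lemma, and on one commuting vector field. No Morawetz multiplier, red-shift energy or $r^p$ hierarchy is needed. We also correct an algebraic slip in the stated profile of the spin $-\frac12$ component.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a new proof of Price's law for massless Dirac fields outside a Schwarzschild black hole, in the global and precise form established by Ma and Zhang \cite{MZ}. We begin with their setting.

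Fix $M>0$ and put $\mu=1-2M/r$, $\Delta=r^2\mu$. The metric is $-\mu\,\di t^2+\mu^{-1}\di r^2+r^2g_{S^2}$. Let $x$ be the tortoise coordinate, with $\di x=\mu^{-1}\di r$ and $x(3M)=0$, and let $u=t-x$, $v=t+x$. A hyperboloidal time function is given by $\tau=v-h(r)$. Writing $H=2\mu^{-1}-h'$, we use only these properties of the function $h$ of \cite{MZ}:
\begin{equation}\label{eq:h}
h\in C^\infty([2M,\infty)),\qquad h,\ h',\ H>0,\qquad |\partial_r^iH|\le C_i\,r^{-2-i}\quad\text{for }r\ge4M,\ i\geq 0.
\end{equation}
Fix $\tau_0\ge1$, let $\Omega=\{\tau\ge\tau_0,\ r\ge2M\}$, and let $\Sigma_\tau$ be the level sets of $\tau$. We write $T=\partial_t=\partial_\tau$, and $\prb$ for the $r$-derivative at fixed $\tau$. The radial null vector fields are
\[
Y=\mu^{-1}(\partial_t-\partial_x)=-\prb+h'T,\qquad
\Vh=\mu^{-1}(\partial_t+\partial_x)=\prb+HT,\qquad V=\mu\Vh,\qquad \cV=r^2\Vh .
\]
In terms of its Teukolsky scalars $\psi_\pm$, of spin weight $\pm\frac12$, the Dirac equation $\nabla^{AA'}\Phi_A=0$ reads
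\begin{equation}\label{eq:Dirac}
\eth'\psi_+=\Delta^{1/2}\Vh(\Delta^{1/2}\psi_-),\qquad \eth\psi_-=Y\psi_+ ,
\end{equation}
where $\eth,\eth'$ are the edth operators of the unit sphere. As in \cite{MZ}, solutions are smooth in $\Omega$, horizon included. We expand them in the orthonormal spin-weighted harmonics $\Yh^\pm_{\ell m}$, labelled so that $\ell=1,2,\dots$ and $|m|\le\ell-\frac12$. A subscript $\ell m$ denotes a coefficient in this expansion. Put
\[
\varphi_+=(r-M)^{-1}\psi_+,\qquad \Ph i=\cV^{i-1}(\mu^{-1/2}r\psi_+)\quad(i\ge1).
\]

Let $\|f\|_{k,\alpha}^2$ be the sum of $\int_{\Sz}r^\alpha|X_1\cdots X_if|^2\,\di r\,\di\sigma_{S^2}$ over all $i\le k$ and $X_1,\dots,X_i\in\{Y,rV,\eth,\eth'\}$. Let $\|f\|_{k,\alpha,\mathrm{far}}$ be the same norm taken over $r\ge4M$. The initial energies are
\begin{equation}\label{eq:energy}
\En^{(i)}_{k,p}[\psi]=\|r\psi_+\|_{k,-2}+\|r\psi_-\|_{k,-2}+\|\Theta\|_{k,-2,\mathrm{far}}+\|rV\Theta\|_{k,p-2,\mathrm{far}},
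\end{equation}
where $\Theta=\Ph i$, except that $\Theta=\Ph2+2M\Ph1$ when $i=2$ and $p>2$.

In both theorems $j\ge0$ is an integer and
\[
\beta,\delta\in(0,\tfrac12),\qquad \gamma=\tfrac12\min\{\beta,\delta\},\qquad 0<\epsilon<\gamma .
\]
The integer $k$ is large, depending only on $j$ and on an upper bound for $\delta/\beta$. The implicit constants do not depend on the solution.

\begin{thm}[Price's law, nonvanishing first Newman--Penrose constant]\label{thm:1}
Let $\psi$ solve \eqref{eq:Dirac}. Suppose that there are constants $Q_{\pm1/2}$ and $C_0$ such that $|\Ph2_{1m}-Q_m|\le C_0r^{-\beta}$ on $\Sz\cap\{r\ge4M\}$, and that
\[
\In_k=\En^{(1)}_{k,3-\delta}[\psi^{\ell=1}]+\En^{(2)}_{k,1+\delta}[\psi^{\ell\ge2}]+\sum_m|Q_m|+C_0<\infty .
\]
Then, in $\Omega$,
\begin{align*}
\Big|T^j\varphi_+-4T^j(v^{-2}\tau^{-1})\sum_mQ_m\Yh^+_{1m}\Big|&\lesssim v^{-2}\tau^{-1-j-\epsilon}\,\In_k,\\
\Big|T^j\psi_--4T^j(v^{-1}\tau^{-2})\sum_mQ_m\Yh^-_{1m}\Big|&\lesssim v^{-1}\tau^{-2-j-\epsilon}\,\In_k .
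\end{align*}
\end{thm}

\begin{thm}[Price's law, vanishing first Newman--Penrose constant]\label{thm:2}
Let $\psi$ solve \eqref{eq:Dirac}. Suppose that there are constants $d_{\pm1/2}$ and $C_0$ such that $|r\Ph2_{1m}-d_m|\le C_0r^{-\beta}$ on $\Sz\cap\{r\ge4M\}$, and that
\[
\In_k=\En^{(1)}_{k,5-\delta}[\psi^{\ell=1}]+\En^{(2)}_{k,3+\delta}[\psi^{\ell=2}]+\En^{(3)}_{k,1+\delta}[\psi^{\ell\ge3}]+\sum_m|d_m|+C_0<\infty .
\]
Define
\begin{equation}\label{eq:QTI}
Q^{TI}_m=M\int_{2M}^\infty\tilde H(\psi_{+,1m})\big|_{\Sz}\di r-\frac23d_m,\qquad
\tilde H(f)=(r-M)\big[\prb(\Delta^{1/2}h'f)+\Delta^{1/2}HYf\big].
\end{equation}
Then, in $\Omega$,
\begin{align*}
\Big|T^j\varphi_+-4T^{j+1}(v^{-2}\tau^{-1})\sum_mQ^{TI}_m\Yh^+_{1m}\Big|&\lesssim v^{-2}\tau^{-2-j-\epsilon}\,\In_k,\\
\Big|T^j\psi_--4T^{j+1}(v^{-1}\tau^{-2})\sum_mQ^{TI}_m\Yh^-_{1m}\Big|&\lesssim v^{-1}\tau^{-3-j-\epsilon}\,\In_k .
\end{align*}
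\end{thm}

\begin{remark}
These are the two Price's law theorems of \cite[Theorems 1.1 and 1.4]{MZ}, under slightly weaker hypotheses.
\begin{itemize}
\item The square of each term in \eqref{eq:energy} is bounded by the energy $F^{(i)}(k+i,p,\tau_0,\cdot)$ of \cite{MZ}.
\item The pointwise hypothesis is imposed there on $j$ derivatives as well.
\item There $\delta$ is taken suitably small. For $\delta\le2\beta$, say, our $k$ depends on $j$ alone.
\end{itemize}
Inserting $Y=-\prb+h'T$ in \eqref{eq:QTI} gives the operator $\tilde H_{\mathfrak s}$ of \cite{MZ}. That paper also contains upper bounds for a single higher mode, which we neither use nor reprove.
\end{remark}

\begin{remark}\label{rem:slip}
Put $z=\tau/v$ and $\Pi_j=\sum_{p=0}^j(p+1)z^p$. By Leibniz' rule, $4T^j(v^{-2}\tau^{-1})=c_{+,j}v^{-2}\tau^{-1-j}$ and $4T^j(v^{-1}\tau^{-2})=c_{-,j}v^{-1}\tau^{-2-j}$, where
\[
c_{+,j}=4(-1)^jj!\,\Pi_j,\qquad c_{-,j}=4(-1)^jj!\sum_{p=0}^j(j+1-p)z^p .
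\]
The first coefficient agrees with \cite{MZ}. In the arXiv version of \cite{MZ}, the second is printed with an extra term $4(-1)^j(j+1)!\,(z^j-z^{j+2})$, which has to be deleted. It arises in Section 6.2 there, when the bracket
\[
(j+1)(j+2)z^{j+2}-z\Pi_j+(j+1)(1-z)\Pi_{j+1}
\]
is simplified. Since $(1-z)\Pi_{j+1}=\sum_{p=0}^{j+1}z^p-(j+2)z^{j+2}$, this bracket equals $\sum_{p=0}^j(j+1-p)z^p$. So both proofs lead to the profile stated here.
\end{remark}

\subsection{Outline of the proof}

We work with one mode at a time. We allow polynomial losses in $\ell$, which cost finitely many angular derivatives, and logarithmic losses in time, which are absorbed by the gap between $\epsilon$ and $\gamma$.

\subsubsection{One spacetime estimate}
A mode solves a $1+1$ dimensional Dirac system whose potential $\ell\mu^{1/2}/r$ has a single maximum and is $O(\ell/|x|)$. These two facts give a resolvent bound that is uniform in the frequency and polynomial in $\ell$ (Lemma \ref{lem:ODE}). Plancherel's theorem turns it into an integrated local energy estimate.

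\subsubsection{Decay of time derivatives}
We commute with $S=t\partial_t+x\partial_x$. Because the system is of first order, it expresses $vT\psi_+$ algebraically through $S\psi_+$ and $\psi_-$; see \eqref{eq:key}. The component $\psi_-$ is recovered by integrating along outgoing rays. Hence every $T$-derivative gains a power of $\tau$, even for data that decay only like $r^{-\gamma}$ (Proposition \ref{prop:decay}). These two steps replace the energy, red-shift and Morawetz estimates and the $r^p$ hierarchies of \cite[Sections 3--5]{MZ}.

\subsubsection{Time integrals and the profile}
By solving ODEs on $\Sz$ we write $\psi=T^2\chi$ in Theorem \ref{thm:1}, and $\psi=T^3\chi$ in Theorem \ref{thm:2}. The data of $\chi$ decay like $r^{-\gamma}$, apart from a constant term in the $\ell=1$ mode. We remove that term by subtracting an explicit approximate solution, and apply Proposition \ref{prop:decay} to the difference. This gives the asymptotics of both components in all of $\Omega$ at once.

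\subsection{Related works}

The decay rates were predicted by Price \cite{Price}. For scalar waves, sharp upper bounds are due to Donninger--Schlag--Soffer \cite{DSS}, Tataru \cite{Tataru} and Metcalfe--Tataru--Tohaneanu \cite{MTT}. The leading term was found by Angelopoulos--Aretakis--Gajic \cite{AAG1,AAG2} and by Hintz \cite{Hintz}, and Luk--Oh \cite{LO} treat dynamical backgrounds.

For Dirac fields, the closest work is \cite{MZ}, which followed decay results for fixed modes by Smoller--Xie \cite{SX}. Its method was carried over to other spins and to Kerr in \cite{MZ2,MZ3}. Millet \cite{Millet} obtained the leading term for every half-integer spin on subextremal Kerr, for compactly supported data, by microlocal analysis. The recent nonlinear results of Tresoldi \cite{Tresoldi} and Hong \cite{Hong} use Morawetz, red-shift and $r^p$ estimates for the squared equation. Our argument uses the exact symmetries of the background and is not a substitute for those estimates in nonlinear problems.

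Several ideas below are borrowed. The symmetric form \eqref{eq:ab}, the scalars $\Ph i$, their equations and their Newman--Penrose constants come from \cite{MZ}. Time integrals, and the use of the stationary operator to improve interior decay, come from \cite{AAG1,AAG2}. Combining time integrals with the subtraction of a global tail function is the method of Gajic \cite{Gajic} and Gajic--Kehrberger \cite{GK}, who pair it with $r^p$ estimates. The commutator $S$ was introduced on Schwarzschild by Luk \cite{Luk}, and scaling is combined with local energy decay in \cite{Tataru,MTT}. Summing mode estimates with polynomial loss is as in \cite{DSS}. Lemma \ref{lem:transport} is an ODE form of the red-shift effect \cite{DR}. The first half of the proof of Lemma \ref{lem:ODE} is a pointwise energy argument of the kind used for Schr\"odinger operators in \cite{DS}. What we add is Lemma \ref{lem:ODE}, which we have not seen elsewhere, the first order decay argument of Section \ref{sec:decay}, and a treatment of the time integrals that covers all modes together.

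No estimate from these papers is used. We rely only on standard facts about spin-weighted harmonics, linear symmetric hyperbolic systems and functions of one variable.

\subsection*{Overview of the paper}
Section \ref{sec:prelim} sets up the mode equations and turns the hypotheses into pointwise bounds. Section \ref{sec:ILED} proves the spacetime estimate and Section \ref{sec:decay} the decay of time derivatives. Time integrals are constructed in Section \ref{sec:TI}. Theorems \ref{thm:1} and \ref{thm:2} are proved in Sections \ref{sec:nonzero} and \ref{sec:zero}.

\section{Preliminaries}\label{sec:prelim}

\subsection{General conventions}

Constants in $\lesssim$ may depend on $M$, $h$, $\tau_0$, on the exponents and on the number of derivatives taken. They never depend on the solution or on $(\ell,m)$. By \eqref{eq:h} we have $v\sim\tau+r\lesssim r\tau$. Put
\[
D=r\prb,\qquad S=t\partial_t+x\partial_x,\qquad W=\mu^{1/2}r^{-1},\qquad \nu=\mu^{1/4}r^{-1}.
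\]
Since $\mu$ decays exponentially as $x\to-\infty$,
\begin{equation}\label{eq:weights}
|(x\partial_x)^iW|\lesssim\nu,\qquad |(x\partial_x)^i\mu^{1/2}|\lesssim\mu^{1/4},\qquad |x|\nu\lesssim1 .
\end{equation}

For a quantity $f$ attached to the mode $(\ell,m)$ and a positive weight $w$, we write:
\begin{itemize}
\item $f\preceq w$ if for every $p$ there is $k$, independent of the mode, with $|f|\lesssim\ell^{-p}\,\In_k\,w$;
\item $f=O(w)$ if $D^if\preceq w$ on $\Sz$ for every $i$;
\item $f=\OS(w)$ if $S^if\preceq w$ in $\Omega\cap\{r>2M\}$ for every $i$.
\end{itemize}
Here $\In_k\in[0,\infty]$ is the norm in the theorem being proved. These relations are preserved when $f$ is multiplied by a power of $\ell$. Each estimate below is deduced from finitely many earlier ones, so for given $j$ only one $\In_k$ has to be finite.

\subsection{Decomposition into modes}

The harmonics satisfy $\eth'\Yh^+_{\ell m}=\ell\Yh^-_{\ell m}$, $\eth\Yh^-_{\ell m}=-\ell\Yh^+_{\ell m}$ and $\sum_m|\Yh^\pm_{\ell m}|^2=\ell/2\pi$; see \cite[Section 4.15]{PR}. From now on $\psi_\pm(\tau,r)$ are the coefficients of one mode. They satisfy
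\begin{equation}\label{eq:mode}
Y\psi_++\ell\psi_-=E_+,\qquad \Delta\Vh\psi_-+(r-M)\psi_--\ell\psi_+=rE_-
\end{equation}
with $E_\pm=0$. The word \emph{solution} refers to this homogeneous case unless a source is mentioned. With $a=\psi_+$, $b=\Delta^{1/2}\psi_-$ and $U=\ell W$, the system \eqref{eq:mode} becomes
\begin{equation}\label{eq:ab}
(\partial_t-\partial_x)a+Ub=F_a,\qquad (\partial_t+\partial_x)b-Ua=F_b,
\end{equation}
where $F=(F_a,F_b)=(\mu E_+,\mu^{1/2}E_-)$.

\begin{lemma}
For a solution, put $\Ph0=b/\ell$ and $\kappa=(r-3M)/r^2$. Then for all $i\ge0$ we have $\Ph{i+1}=\cV\Ph i$ and
\begin{equation}\label{eq:tower}
\begin{split}
2T\Ph{i+1}={}&W^2\Ph{i+2}-(2i+1)\kappa\Ph{i+1}+\big(i^2(1-6M/r)-\ell^2\big)\Ph i\\
&+i(i-1)(2i-1)M\Ph{i-1}.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
We have $a=W\Ph1$, $\partial_t+\partial_x=W^2\cV$ and $\partial_xW=-\kappa W$. So the second equation in \eqref{eq:ab} says $\cV\Ph0=\Ph1$, and the first is \eqref{eq:tower} for $i=0$. Now apply $\cV$ repeatedly, using $\cV W^2=-2\kappa$, $\cV\kappa=-(1-6M/r)$ and $\cV(1-6M/r)=6M$.
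\end{proof}

\subsection{The stationary system}

\begin{lemma}\label{lem:static}
Let $0<\eta<1$, and let $f_\pm$ be smooth on $[2M,\infty)$ with $|f_\pm|\le\lambda r^{-\eta}$. The system
\[
\partial_rg_+-\ell g_-=f_+,\qquad \Delta\partial_rg_-+(r-M)g_--\ell g_+=rf_-
\]
has exactly one smooth solution on $[2M,\infty)$ with $r^{-1}|g_+|+|g_-|\to0$ at infinity. It satisfies $r^{-1}|g_+|+|g_-|\lesssim\lambda r^{-\eta}$. If $f_\pm=O(r^{-\eta})$, then $r^{-1}g_+$ and $g_-$ are $O(r^{-\eta})$.
\end{lemma}

\begin{proof}
Put $r=M(1+\cosh y)$ with $y\in\mathbb R$. A smooth odd function of $y$ divided by $\sinh y$ is smooth and even, with the loss of one derivative, and $\partial_r=(M\sinh y)^{-1}\partial_y$. So smooth even functions of $y$ are the same as smooth functions of $r$. Taking even and odd parts, smooth pairs $g_\pm$ correspond to smooth functions $w(y)=g_++M\sinh y\,g_-$. The system becomes
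\[
w'-\ell w=f,\qquad f=rf_-+M\sinh y\,f_+,\qquad |f|\lesssim\lambda e^{(1-\eta)|y|}.
\]
Since $\ell\ge1$, the only solution that is $o(e^y)$ as $y\to+\infty$ is $w(y)=-\int_0^\infty e^{-\ell s}f(y+s)\,\di s$. It obeys $|w|+|w'|\lesssim\lambda e^{(1-\eta)|y|}$, which gives the bound on $g_\pm$. For the last claim, differentiate $w'=\ell w+f$ and note that $\partial_y=\mu^{1/2}D$ for $y>0$.
\end{proof}

\subsection{The initial data}

All statements about the scalars $\Ph i$ refer to $\Sz\cap\{r\ge4M\}$, and their limits are taken as $r\to\infty$.

\begin{definition}
A solution has \emph{order} $n\geq0$ if $T^q\psi_\pm=O(r^{-\gamma})$ for all $q\ge0$, and $\Ph i=O(r^{1-\gamma})$ for $0\le i\le n+1$.
\end{definition}

For $n=0$ the second condition follows from the first.

\begin{lemma}\label{lem:data}
Under the hypotheses of Theorem \ref{thm:1}, every mode has order $2$. Under those of Theorem \ref{thm:2}, every mode has order $3$, and moreover
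\begin{equation}\label{eq:limits}
\Ph2\to0,\quad \Ph3\to-d_m\quad\text{if }\ell=1;\qquad\quad \Ph3+2M\Ph2\to0\quad\text{if }\ell=2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $2T=\mu Y+r^{-1}(rV)$ and $2D=h'(rV)-r\mu HY$, with coefficients that are bounded together with all their $D$-derivatives. Angular derivatives supply powers of $\ell$. Hence Sobolev's inequality in the variable $\log r$, applied to \eqref{eq:energy}, gives for all $q$
\begin{equation}\label{eq:Sob}
T^q\psi_\pm=O(r^{-1/2}),\qquad T^q\Ph0,\ T^q\Ph1,\ T^q\Theta=O(r^{1/2}),\qquad T^q\cV\Theta=O(r^{(3-p)/2}).
\end{equation}
Each further application of $\cV=rD+r^2HT$ costs at most one power of $r$.

Let $\ell\ge2$. In Theorem \ref{thm:1}, the claim is contained in \eqref{eq:Sob}. In Theorem \ref{thm:2} with $\ell=2$, we have $\cV\Theta=O(r^{-\delta/2})$, and the claims follow from $\Ph{i+2}=\cV^i\Theta-2M\Ph{i+1}$ for $i=0,1,2$. For $\ell\ge3$ only the bound on $\Ph2$ is missing, and it follows by integrating $\prb\Ph2=r^{-2}\Ph3-HT\Ph2=O(r^{-1/2})$.

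Let $\ell=1$. Put $f=\Ph2-Q_m$ in Theorem \ref{thm:1}, and $f=r\Ph2-d_m$ in Theorem \ref{thm:2}. Then $f\preceq r^{-\beta}$ and $f=O(r^{\delta/2})$. On unit intervals in $\log r$ we use the interpolation inequality $\|D^if\|_\infty\lesssim\|f\|_\infty^{1-i/J}\|f\|_{C^J}^{i/J}$ with $J\ge i(2+\delta/\beta)$, and obtain $f=O(r^{-\gamma})$. This is the only place where $k$ depends on $\delta/\beta$.

In Theorem \ref{thm:1} it follows that $\Ph3=rDf+r^2HT\Ph2=O(r^{1-\gamma})$. In Theorem \ref{thm:2}, \eqref{eq:Sob} gives $\Ph2=O(r^{\delta/2-1})$ and $T^q\Ph3=O(r^{\delta/2})$. Then \eqref{eq:tower} with $i=1$ gives $T\Ph2=O(r^{-1/2})$. Therefore
\[
\Ph3=-d_m-f+Df+r^2HT\Ph2=-d_m+O(r^{-\gamma}),\qquad \Ph4=rD\Ph3+r^2HT\Ph3=O(r^{1-\gamma}).\qedhere
\]
\end{proof}

\section{An integrated local energy estimate}\label{sec:ILED}

For $R\ge2$ define
\[
\LE f^2=\sup_{x\in\mathbb R}\int_{\{t:\ \tau\ge\tau_0,\ v\le R\}}|f(t,x)|^2\,\di t,\qquad
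\mathcal C_R[a,b]^2=\int_{\Sz\cap\{v\le R\}}\big(h'|a|^2+H|b|^2\big)\,\di r .
\]

\begin{prop}\label{prop:ILED}
Let $(a,b)$ be smooth in $\Omega\cap\{r>2M\}$ and solve \eqref{eq:ab} with an arbitrary source $F$. Then
\[
\LE{(a,b)}\lesssim\ell^6\log R\,\big(\mathcal C_R[a,b]+\LE{F/\nu}\big).
\]
\end{prop}

We first prove the corresponding estimate at a fixed frequency.

\begin{lemma}\label{lem:ODE}
Let $U\in C_c^1(\mathbb R)$ be nondecreasing on $x\le0$ and nonincreasing on $x\ge0$, with $|x|U\le\Lambda$ for some $\Lambda\ge1$. Let $\omega\in\mathbb R\setminus\{0\}$, and let $f=(f_a,f_b)$ be continuous with compact support. Suppose that
\[
a'=i\omega a+Ub+f_a,\qquad b'=-i\omega b+Ua+f_b,
\]
with $b=0$ near $-\infty$ and $a=0$ near $+\infty$. Then $\|(a,b)\|_{L^\infty}\le C\Lambda^5\|f\|_{L^1}$, with $C$ an absolute constant.
\end{lemma}

\begin{proof}
After complex conjugation we may assume $\omega>0$. Put $N=|a|^2+|b|^2$ and $X+iZ=2a\bar b$, so that $|X|,|Z|\le N$. Let $N_*=\sup N$ and $\mathcal E=N_*^{1/2}\|f\|_{L^1}$. These are finite, because $N$ is constant near $\pm\infty$. We write $\doteq$ for equality up to a function whose $L^1$ norm is $\lesssim\mathcal E$. The equations give
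\[
(|a|^2-|b|^2)'\doteq0,\qquad N'\doteq2UX,\qquad X'\doteq2UN-2\omega Z,\qquad Z'\doteq2\omega X .
\]
By the first identity and the boundary conditions, $N(-\infty)+N(+\infty)\lesssim\mathcal E$.

Let $0<\eta\le\frac12$ and $I=\{U>(1-\eta)\omega\}$. This is a possibly empty interval, and $\omega|I|\le4\Lambda$.

\emph{Outside $I$.} Here $P=N-UZ/\omega$ satisfies
\[
P\ge(1-U/\omega)N\ge\eta N,\qquad P'\doteq-\frac{U'Z}{\omega},\qquad \Big|\frac{U'Z}{\omega}\Big|\le\frac{|U'|}{\omega-U}\,P .
\]
Each point outside $I$ is joined to $-\infty$ or to $+\infty$ by a half-line which avoids $I$ and on which $U$ is monotone. Over this half-line, $\exp\int|U'|/(\omega-U)\le\eta^{-1}$. Gr\"onwall's inequality gives $P\lesssim\eta^{-1}\mathcal E$. Hence $N\lesssim\eta^{-2}\mathcal E$ outside $I$, and in particular at its endpoints.

\emph{Inside $I$.} Here $UN-\omega Z\ge(U-\omega)_+N-\eta\omega N_*$, so $X$ is almost increasing. We integrate the equation for $X'$ over $I$, and over the parts of $I$ on either side of a given point. This yields
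\[
\sup_I|X|+\int_I(U-\omega)_+N\lesssim\eta^{-2}\mathcal E+\eta\Lambda N_* .
\]
Next, $U|X|\le(U-\omega)_+N+\omega|X|$. Integrating $N'\doteq2UX$ from an endpoint of $I$ therefore gives
\[
N_*\lesssim\Lambda\eta^{-2}\mathcal E+\eta\Lambda^2N_* .
\]
Take $\eta=c\Lambda^{-2}$ with $c$ small and absorb the last term. Then $N_*\lesssim\Lambda^5\mathcal E$, which is the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ILED}]
Let $\tilde U=\zeta U$, where $\zeta\in C_c^\infty(\mathbb R;[0,1])$ is nondecreasing on $x\le0$ and nonincreasing on $x\ge0$. Since $\partial_xW=-\kappa W$ and $\kappa$ has the sign of $x$, Lemma \ref{lem:ODE} applies to $\tilde U$ with $\Lambda\lesssim\ell$, uniformly in $\zeta$. For $\tilde F\in C_c^\infty(\mathbb R^2)$, let $(\tilde a,\tilde b)$ solve \eqref{eq:ab} on $\mathbb R^2$ with potential $\tilde U$ and source $\tilde F$, and vanish for very negative $t$. We claim that
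\begin{equation}\label{eq:model}
\|(\tilde a,\tilde b)\|_{L^\infty_xL^2_t}\lesssim\ell^5\|\tilde F\|_{L^1_xL^2_t}.
\end{equation}
To the left of the supports of $\tilde U$ and $\tilde F$ we have $\tilde b=0$. To their right, $\tilde a=0$ and $\tilde b$ is a function of $t-x$. That function is in $L^2$, because $\int(|\tilde a|^2+|\tilde b|^2)\,\di x$ is constant for large $t$. The system is also symmetric hyperbolic with $x$ as the evolution variable, so $(\tilde a,\tilde b)\in C(\mathbb R_x;L^2_t)$. We may thus take the Fourier transform in $t$ and apply Lemma \ref{lem:ODE} for almost every $\omega$. Plancherel's theorem and Minkowski's inequality give \eqref{eq:model}. By approximation, \eqref{eq:model} holds for every bounded $\tilde F$ of compact support.

Now fix $x_0$. The segment $\{x=x_0,\ \tau\ge\tau_0,\ v\le R\}$ lies in the compact characteristic triangle $\mathcal K=\{\tau\ge\tau_0,\ v\le R,\ u\le R-2x_0\}$. Choose $\zeta=1$ on $\mathcal K$. Let $a^0(v)$ and $b^0(u)$ agree with $a$ and $b$ on $\Sz\cap\mathcal K$. On $\Sz$ we have $\di v=h'\di r$ and $\di u=-H\di r$, so
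\[
\|1_{\mathcal K}(a^0,b^0)\|_{L^\infty_xL^2_t}\le\mathcal C_R[a,b].
\]
By finite speed of propagation, $(a-a^0,b-b^0)=(\tilde a,\tilde b)$ in $\mathcal K$ for the source $\tilde F=1_{\mathcal K}(F_a-Ub^0,F_b+Ua^0)$. Finally, $U\le\ell\nu$, and $\int\nu\,\di x\lesssim\log R$ over the range of $x$ in $\mathcal K$, where $r\lesssim R$. The result follows from \eqref{eq:model}.
\end{proof}

\section{Almost sharp decay estimates}\label{sec:decay}

This section shows that time derivatives decay rapidly even if the data decay slowly.

\begin{prop}\label{prop:decay}
Let $\psi_\pm$ be smooth in $\Omega$ and solve \eqref{eq:mode} with source $E_\pm$. Assume that, for all $i,n\ge0$,
\[
T^n\psi_\pm=O(r^{-\gamma})\ \text{ on }\Sz,\qquad D^iT^nE_\pm\preceq v^{-1-\gamma}\tau^{-n}\ \text{ in }\Omega .
\]
Then for all $n\ge1$ and $0<\epsilon<\gamma$ we have in $\Omega$
\begin{equation}\label{eq:decay}
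T^n\psi_+\preceq rv^{-2}\tau^{1-n-\epsilon},\qquad T^n\psi_-\preceq v^{-1}\tau^{-n-\epsilon}.
\end{equation}
\end{prop}

We need a lemma on integration along outgoing rays.

\begin{lemma}\label{lem:transport}
Let $\theta,\eta>0$ and $p\ge0$. If $|Vf|\le\mu^\theta r^{-1-\eta}\tau^{-p}$ in $\Omega\cap\{r>2M\}$ and $|f|\le\mu^\theta$ on $\Sz$, then $|f|\lesssim\mu^\theta\tau^{-p}$.
\end{lemma}

\begin{proof}
Follow the ray $u=\mathrm{const}$ from a given point back to $\Sz$, and let $\mu_1,\tau_1$ be the values at any point on the way. Since $V\tau=\mu H\lesssim2Mr^{-2}=V\log\mu$ and $\tau_1\ge1$, we have $\tau/\tau_1\lesssim1+\log(\mu/\mu_1)$. Hence $\mu_1^{\theta/2}\tau_1^{-p}\lesssim\mu^{\theta/2}\tau^{-p}$. This bounds the initial value of $f$. It also bounds the integral of $Vf$, because $\int_{-\infty}^x\mu^{\theta/2}r^{-1-\eta}\,\di x\lesssim\mu^{\theta/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
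Every estimate containing $\epsilon$ is asserted for all $\epsilon\in(0,\gamma)$. An arbitrarily small loss $\eta$ in such an exponent can therefore be dropped.

\emph{Step 1: the source and the data.} We have $S=(\tau+\sigma_1)T+\sigma_2D$, where $\sigma_1=h-x\mu h'$ and $\sigma_2=x\mu/r$. By \eqref{eq:h}, $\sigma_1$ and $\sigma_2$ are bounded together with all their $x\partial_x$-derivatives. So $S^i$ is a combination, with bounded coefficients, of operators $(\tau T)^pD^q$ with $p+q\le i$. By \eqref{eq:weights},
\begin{equation}\label{eq:F}
T^nF=\OS(\nu v^{-\gamma}\tau^{-n}).
\end{equation}
On $\Sz\cap\{r\ge4M\}$ the second equation in \eqref{eq:mode} gives
\[
\prb T^nb=\Delta^{-1/2}T^n(\ell\psi_++rE_-)-HT^{n+1}b=O(r^{-1-\gamma}).
\]
Hence $T^n(r\psi_-)=O(1)$. As $b=\mu^{1/2}r\psi_-$, we have on all of $\Sz$
\begin{equation}\label{eq:Sdata}
S^ia\preceq r^{-\gamma},\qquad S^iT^nb\preceq\mu^{1/4},\qquad T^nb\preceq\mu^{1/2}.
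\end{equation}

\emph{Step 2: commuting with $S$.} Since $(\partial_t\pm\partial_x)S=(S+1)(\partial_t\pm\partial_x)$, the pair $S^i(a,b)$ solves \eqref{eq:ab} with a source $F_i$ satisfying
\[
|F_i|\lesssim\sum_{p\le i}|S^pF|+\ell\nu\sum_{p<i}|S^p(a,b)| .
\]
By \eqref{eq:F} and \eqref{eq:Sdata}, $\LE{S^pF/\nu}+\mathcal C_R[S^ia,S^ib]\preceq R^{1/2-\gamma}$. Proposition \ref{prop:ILED} and induction on $i$ give
\[
\LE{S^i(a,b)}+\LE{F_i/\nu}\preceq R^{1/2-\gamma}(\log R)^{i+1}\lesssim R^{1/2-\epsilon}.
\]
Eliminating $\partial_xa$ from $Sa$ by means of \eqref{eq:ab}, we find
\begin{equation}\label{eq:key}
vTa=Sa-xUb+xF_a .
\end{equation}
The same identity for $S^i(a,b)$, together with $|x|\nu\lesssim1$, shows that $\LE{vTS^ia}\preceq R^{1/2-\epsilon}$. At a point $(t,x)$ with advanced time $v$ we have $|f(t,x)|^2\lesssim v^{-1}\int_t^{t+v}(|f|^2+v^2|Tf|^2)$ for any $f$. Taking $f=S^ia$ and $R=2v$, we conclude that $a=\OS(v^{-\epsilon})$.

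\emph{Step 3: time derivatives.} We show by induction on $n$ that
\begin{equation}\label{eq:ind}
T^na=\OS(v^{-\epsilon}\tau^{-n}).
\end{equation}
Step 2 is the case $n=0$. Assume \eqref{eq:ind}. Then for small $\eta>0$,
\[
VS^iT^nb=(S+1)^i(UT^na+T^nF_b)\preceq\nu v^{-\epsilon}\tau^{-n}\lesssim\mu^{1/4}r^{-1-\eta}\tau^{-n-\epsilon+\eta}.
\]
When $i=0$, the factor $\mu^{1/4}$ can be replaced by $\mu^{1/2}$. Lemma \ref{lem:transport} and \eqref{eq:Sdata} give $T^nb=\OS(\tau^{-n-\epsilon})$ and $T^nb\preceq\mu^{1/2}\tau^{-n-\epsilon}$. Now apply \eqref{eq:key} to $T^n(a,b)$. Since $Sv=v$, it gives $T^{n+1}a=\OS(v^{-1}\tau^{-n-\epsilon})$, which implies \eqref{eq:ind} for $n+1$. Along the way we have proved, for all $n\ge0$,
\begin{equation}\label{eq:ext}
T^{n+1}\psi_+\preceq v^{-1}\tau^{-n-\epsilon},\qquad T^n\psi_-\preceq r^{-1}\tau^{-n-\epsilon}.
\end{equation}
These bounds extend to the horizon by continuity. They give \eqref{eq:decay} where $r\ge\tau$.

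\emph{Step 4: the region $r\le\tau$.} On each $\Sigma_\tau$, the pair $T^n\psi_\pm$ solves the system of Lemma \ref{lem:static} with
\[
f_+=h'T^{n+1}\psi_+-T^nE_+,\qquad f_-=-r^{-1}\Delta HT^{n+1}\psi_-+T^nE_- .
\]
By \eqref{eq:ext}, it has the required behaviour at infinity, and $f_\pm\preceq v^{-1}\tau^{-n-\epsilon}\lesssim r^{-\eta}\tau^{-n-1-\epsilon+\eta}$. The lemma gives $r^{-1}|T^n\psi_+|+|T^n\psi_-|\preceq\tau^{-n-1-\epsilon+\eta}$. This yields \eqref{eq:decay} where $r\le\tau$.
\end{proof}

\section{Time integrals}\label{sec:TI}

Let $\psi$ be a solution of order $0$. Define $g$ on $\Sz$ by Lemma \ref{lem:static}, with $f_+=h'\psi_+$ and $f_-=-r^{-1}\Delta H\psi_-$, and extend it to $\Omega$ by requiring $Tg=\psi$. The left sides of \eqref{eq:mode}, evaluated on $g$, vanish on $\Sz$ and are independent of $\tau$. So $g$ is a smooth solution, and
\begin{equation}\label{eq:TI}
Tg=\psi,\qquad g_+=O(r^{1-\gamma}),\qquad g_-=O(r^{-\gamma}).
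\end{equation}
We call $g$ the \emph{time integral} of $\psi$, and write $\Ga i$ for the scalars $\Ph i$ formed from $g$. Taking a time integral lowers the order by one, unless a Newman--Penrose constant obstructs this.

\begin{prop}\label{prop:TI}
Let $\psi$ have order $n\in\{1,2,3\}$, and let $g$ be its time integral.
\begin{enumerate}
\item If $\ell\ge n$, then $g$ has order $n-1$.
\item If $\ell<n$, then the Newman--Penrose constant
\[
\NP[\psi]=\lim\Ph2\quad(\ell=1),\qquad \NP[\psi]=\lim\big(\Ph3+2M\Ph2\big)\quad(\ell=2)
\]
exists, and $\NP[\psi]\preceq1$. The solution $g$ has order $\ell-1$, and
\begin{equation}\label{eq:obstruction}
\Ga{\ell+1}=-\ell^{-1}\NP[\psi]\,r+O(r^{1-\gamma}).
\end{equation}
If $\NP[\psi]=0$, then $g$ has order $n-1$.
\end{enumerate}
\end{prop}

The proof reads \eqref{eq:tower} as an Euler equation for $\Ga i$.

\begin{lemma}\label{lem:Euler}
Let $i\ge1$.
\begin{enumerate}
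\item If $\Ga{i-1},\Ph{i-1},\Ph i=O(r^{1-\gamma})$ and $\Ph{i+1}=O(r)$, then $\Ga i=O(r^{2-\gamma})$ and
\[
\big((D-i)^2-\ell^2\big)\Ga i=2\Ph{i+1}+O(r^{1-\gamma}).
\]
\item If $f=O(r^{2-\gamma})$ and $((D-i)^2-\ell^2)f=O(r^{1-\gamma})$ on $r\geq 4M$, then $f=cr+O(r^{1-\gamma})$ for a constant $c\preceq1$. Moreover $c=0$ unless $i=\ell+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From $\Ga{q+1}=rD\Ga q+r^2H\Ph q$ we obtain in turn
\[
\Ga i=O(r^{2-\gamma}),\qquad \Ga{i+1}=rD\Ga i+O(r^{1-\gamma}),\qquad \Ga{i+2}=r^2(D+1)D\Ga i+O(r^{2-\gamma}).
\]
Insert these in \eqref{eq:tower} for $g$, whose left side is $2\Ph{i+1}$.

(2) Suppose $\phi=O(r^{2-\gamma})$ and $(D-\lambda)\phi=O(r^{1-\gamma})$, where $\lambda=i\pm\ell$. Integrate $D(r^{-\lambda}\phi)$ from infinity if $\lambda\ge1$, and from $r=4M$ if $\lambda\le0$. This gives $\phi-cr\preceq r^{1-\gamma}$, where $c\preceq1$, and $c=0$ unless $\lambda=1$. The equation then gives the same bound for the $D$-derivatives. Apply this first to $\phi=(D-i+\ell)f$ with $\lambda=i+\ell\ge2$, and then to $\phi=f$ with $\lambda=i-\ell$.
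\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:TI}]
By \eqref{eq:TI}, $\Ga0=O(r^{1-\gamma})$. For $1\le i\le n$, Lemma \ref{lem:Euler} shows that $\Ga{i-1}=O(r^{1-\gamma})$ implies $\Ga i=O(r^{1-\gamma})$, except that at $i=\ell+1$ it gives $\Ga{\ell+1}=cr+O(r^{1-\gamma})$. The step $i=1$ is never exceptional. It gives $g_+=O(r^{-\gamma})$, so that $g$ has order $0$. This proves (1). For (2), note that the induction continues past $i=\ell+1$ when $c=0$. So it only remains to compute $c$.

We have $\Ga{\ell+2}=cr^2+O(r^{2-\gamma})$. If $\ell=1$, then \eqref{eq:tower} for $g$ with $i=1$ reads $2\Ph2=c-3c+O(r^{-\gamma})$. If $\ell=2$, the cases $i=2$ and $i=1$ read
\[
2\Ph3=c-5c+6M\Ga1+O(r^{-\gamma}),\qquad 2\Ph2=-3\Ga1+O(r^{-\gamma}).
\]
In both cases $\NP[\psi]$ exists and equals $-\ell c$.
\end{proof}

\section{Price's law for nonvanishing first Newman--Penrose constant}\label{sec:nonzero}

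\subsection{An approximate solution}

For $0\le\theta\le1$ put $w_\theta=(1-\theta)\tau+\theta v=\tau+\theta h$, and define
\[
A=\int_0^1\frac{\theta}{w_\theta}\,\di\theta,\qquad B=\int_0^1\frac{1-\theta}{w_\theta}\,\di\theta,\qquad G_+=(r-M)A,\qquad G_-=B .
\]
For $M=0$ and $h=2r$, this is an exact solution with $\ell=1$.

\begin{lemma}\label{lem:G}
The pair $G$ is smooth in $\Omega$, and
\[
T^2G_+=(r-M)v^{-2}\tau^{-1},\qquad T^2G_-=v^{-1}\tau^{-2}.
\]
It solves \eqref{eq:mode} for $\ell=1$ with a source satisfying $|D^iT^nE_\pm|\lesssim v^{-3/2}\tau^{-n}$. On $\Sz$ we have $|D^iT^n(G_+-\frac12)|+|D^iT^nG_-|\lesssim r^{-1/2}$.
\end{lemma}

\begin{proof}
The formulas for $T^2G_\pm$ follow by differentiating $\int_0^1w_\theta^{-2}\,\di\theta=(\tau v)^{-1}$ with respect to $v$ and $\tau$. Put
\[
K=\int_0^1\theta(1-\theta)w_\theta^{-2}\,\di\theta,\qquad K_1=\int_0^1(1-\theta)^2w_\theta^{-2}\,\di\theta .
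\]
An integration by parts in $\theta$ gives $B-A=hK$. Since $Yw_\theta=(1-\theta)h'$ and $\Vh w_\theta=(1-\theta)H+2\theta/\mu$, the source is
\[
E_+=\big(h-(r-M)h'\big)K,\qquad rE_-=\big((r-M)h-2r^2\big)K-\Delta HK_1 .
\]
We have $\int_0^1w_\theta^{-1}\,\di\theta=h^{-1}\log(v/\tau)\lesssim v^{-1}\log(2v)$ and $w_\theta\ge\theta v$. Hence
\[
B\lesssim v^{-1}\log(2v),\qquad K\lesssim v^{-2}\log(2v),\qquad r^{-1}K_1\le(r\tau v)^{-1}\lesssim v^{-2}.
\]
These bounds persist under $\tau^nD^iT^n$, because $|\tau^nD^iT^nw_\theta^{-p}|\lesssim w_\theta^{-p}$. By \eqref{eq:h}, $|D^i(h-2r)|\lesssim\log(r/M)$ and $|D^i(\Delta H)|\lesssim1$. The bound on $E_\pm$ follows. Finally, $vA+\tau B=1$, so $G_+=(r-M)(1-\tau B)/v$. This gives the bound on $\Sz$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}

\begin{prop}\label{prop:main}
Let $\psi$ be a solution of order $2$. Put $Q=\NP[\psi]$ if $\ell=1$, and $Q=0$ if $\ell\ge2$. Then for all $j\ge0$ and $0<\epsilon<\gamma$ we have in $\Omega$
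\[
T^j\big(\varphi_+-4Qv^{-2}\tau^{-1}\big)\preceq v^{-2}\tau^{-1-j-\epsilon},\qquad
T^j\big(\psi_--4Qv^{-1}\tau^{-2}\big)\preceq v^{-1}\tau^{-2-j-\epsilon}.
\]
\end{prop}

\begin{proof}
Let $g$ be the time integral of $\psi$. By Proposition \ref{prop:TI} it has order $0$, so it has a time integral $\chi$, and $T^2\chi=\psi$.

If $\ell\ge2$, then $g$ has order $1$ and $\chi$ has order $0$. Apply Proposition \ref{prop:decay} to $\chi$ with $n=j+2$.

If $\ell=1$, then $\Ga2=-Qr+O(r^{1-\gamma})$ by \eqref{eq:obstruction}. Apply Lemma \ref{lem:Euler}(1), with $i=1$, to $g$ and its time integral $\chi$. Since $((D-1)^2-1)r=-r$, we get
\[
\big((D-1)^2-1\big)\big(W^{-1}\chi_+-2Qr\big)=O(r^{1-\gamma}).
\]
By Lemma \ref{lem:Euler}(2), $\chi_+=2Q+O(r^{-\gamma})$. Also $\chi_-=O(r^{-\gamma})$ by \eqref{eq:TI}, and $T^n\chi_\pm=T^{n-1}g_\pm=O(r^{-\gamma})$ for $n\ge1$. By Lemma \ref{lem:G}, the pair $\chi-4QG$ therefore satisfies the hypotheses of Proposition \ref{prop:decay}. Again take $n=j+2$.
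\end{proof}

Under the hypotheses of Theorem \ref{thm:1}, every mode has order $2$ by Lemma \ref{lem:data}, and $Q=Q_m$ for the mode $(1,m)$. Use Proposition \ref{prop:main} with $p=3$ in the definition of $\preceq$. Since $\sum_m|\Yh^\pm_{\ell m}|\lesssim\ell$, the resulting bounds can be summed over all modes. This proves Theorem \ref{thm:1}. \qed

\section{Price's law for vanishing first Newman--Penrose constant}\label{sec:zero}

Assume the hypotheses of Theorem \ref{thm:2}. By Lemma \ref{lem:data}, every mode $\psi$ has order $3$, and $\NP[\psi]=0$ for $\ell=1,2$. By Proposition \ref{prop:TI}, its time integral $g$ has order $2$.

\subsection{The Newman--Penrose constant of the time integral}

\begin{lemma}\label{lem:QTI}
For the mode $(1,m)$ we have $\NP[g]=Q_m^{TI}$.
\end{lemma}

\begin{proof}
Since $\prb\Ga1=r^{-2}\Ga2-H\Ph1=O(r^{-1-\gamma})$, we have $\Ga1=\Gamma_\infty+O(r^{-\gamma})$ for a constant $\Gamma_\infty$. Also $\Ga3=O(r^{1-\gamma})$ and $\Ga4=O(r^{2-\gamma})$. Let $r\to\infty$ in \eqref{eq:tower} for $g$ with $i=2$. By \eqref{eq:limits},
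\begin{equation}\label{eq:last}
-2d_m=3\NP[g]+6M\Gamma_\infty .
\end{equation}
Eliminating $g_-$ from \eqref{eq:mode} gives $\Delta^{1/2}\Vh(\Delta^{1/2}Yg_+)=-g_+$. Because $Tg_+=\psi_+$, this is equivalent to
\[
\prb\Big[\Delta^{1/2}\big((r-M)\prb g_+-g_+\big)\Big]=\tilde H(\psi_+).
\]
The bracket vanishes at $r=2M$. It tends to $-2\Gamma_\infty$ at infinity, since $g_+=W\Ga1=\Gamma_\infty r^{-1}+O(r^{-1-\gamma})$. So $-2\Gamma_\infty=\int_{2M}^\infty\tilde H(\psi_+)\,\di r$, and \eqref{eq:last} becomes \eqref{eq:QTI}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

Apply Proposition \ref{prop:main} to $g$, with $j+1$ in place of $j$. We have $T^{j+1}g=T^j\psi$, and by Lemma \ref{lem:QTI} the constant for the mode $(1,m)$ is $Q^{TI}_m$. Summing over the modes as before proves Theorem \ref{thm:2}. \qed

\end{document}
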